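\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\oOmega}{\overline{\Omega}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\R}{\mathcal{R}_0}
\newcommand{\kp}{{\bm{\kappa}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A direct proof of the diffusion limits of the basic reproduction ratio for periodic reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
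\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Zhang and Zhao on the small and large diffusion limits of the basic reproduction ratio $\R$ of a periodic cooperative system. We first show that the sign of a periodic supersolution locates $\R$ relative to a given number. We then build such supersolutions from an inhomogeneous periodic ODE and obtain all the limits under the original hypotheses. The proof uses no principal eigenvalue, no Krein--Rutman or Perron--Frobenius theorem, and no reduction to irreducible systems. Finally, we deduce the diffusion limits of the principal eigenvalue, on which the original proof was based.
\end{abstract}

\section{Introduction}

The basic reproduction ratio $\R$ decides whether an infection can invade a susceptible population. In a heterogeneous habitat it depends on how fast individuals move, and it can rarely be computed in closed form. Its limits under slow and fast movement are therefore of particular interest.

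For the equation $u_t=D\Delta u-\gamma(x)u+\beta(x)u$ with the Neumann boundary condition, Allen, Bolker, Lou and Nevai \cite{ABLN} found that $\R$ tends to $\max_{\oOmega}\beta/\gamma$ as $D\to0$, and to $\int_\Omega\beta/\int_\Omega\gamma$ as $D\to\infty$. Autonomous systems were treated by Magal, Webb and Wu \cite{MWW} and by Chen and Shi \cite{CS}, and scalar periodic equations by Peng and Zhao \cite{PZ}. Zhang and Zhao \cite[Theorem 4.1]{ZZ} settled the case of general periodic systems. For small diffusion the limit is the largest local reproduction ratio. For large diffusion it is zero under Dirichlet or Robin conditions, and it is the ratio of the spatially averaged system under Neumann conditions.

The proof in \cite{ZZ} reduces the question to the limits of a principal eigenvalue. The small diffusion limit is then quoted from Bai and He \cite{BH}, who extended work of Dancer \cite{Da} and of Lam and Lou \cite{LL}. The large diffusion limit comes from eigenfunction estimates in the manner of Hutson, Mischaikow and Pol\'a\v{c}ik \cite{HMP}, followed by a block decomposition of the period map. For fully coupled systems, Girardin and Mazari-Fouquer \cite{GM} later studied eigenvalue limits in space-time periodic media, and Liu \cite[Section 2]{Liu} gave a short derivation of the large diffusion Neumann limit by means of a positive adjoint eigenfunction.

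The purpose of this paper is to prove the whole theorem of Zhang and Zhao without any of these results. To compare $\R$ with a number $\mu$, we solve the limiting ODE system with a constant source,
\[
w'+V(t)w-\mu^{-1}F(t)w=(1,\dots,1)^T,\qquad w(t+T)=w(t).
\]
The solution is positive when $\mu$ exceeds the reproduction ratio of the ODE, and takes a negative value when $\mu$ is below it. In both cases it is a \emph{strict} supersolution in every component, whether or not the system is irreducible. The strict inequality absorbs the perturbation of the coefficients and the errors made in turning $w$ into a supersolution of the parabolic system. The sign of that supersolution then gives the bound on $\R$.

Several ingredients are classical. Our sign test is a form of the Collatz--Wielandt bounds, and is close to the description of the maximum principle by positive strict supersolutions; see Ant\'on and L\'opez-G\'omez \cite{AL}. Comparison functions and localization to a ball are the usual tools for small diffusion \cite{LL,BH}, and our cutoff is a variant of one in \cite{BNV}. The corrector for large diffusion follows the perturbed test function method of Evans \cite{Ev}. The simplification comes from applying these devices to the possibly sign-changing function $w$, in place of an eigenfunction.

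The paper is arranged as follows. Section 2 contains the setting and the sign tests. In section 3 we construct some auxiliary functions, and in section 4 we prove the main theorem. In section 5 we apply it to principal eigenvalues.

\section{Preliminaries}

In this section, we recall the setting of \cite{ZZ} and show how supersolutions bound the reproduction ratio.

Let $\Omega\subset\Real^N$ be a bounded domain with smooth boundary and outward unit normal $\nu$. Periodic always means $T$-periodic in $t$. Inequalities and positive parts are taken componentwise, $u\gg0$ means that every component is positive at every point (boundary points included), and $\one=(1,\dots,1)^T\in\Real^n$. A matrix is cooperative if its off-diagonal entries are nonnegative.

Let $\kp=\mathrm{diag}(\kappa_1,\dots,\kappa_n)$ with $\kappa_i>0$, and let $\cL=\mathrm{diag}(\cL_i)$, where
\[
\cL_iu=\nabla\cdot(a^i(x,t)\nabla u)
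\]
and the matrices $a^i$ are periodic, symmetric, uniformly positive definite and of class $C^{1,\alpha}(\oOmega\times\Real)$. The boundary operator $\cB=\mathrm{diag}(\cB_i)$ is of Dirichlet, Neumann or Robin type:
\[
\cB_iu=u,\qquad \cB_iu=\nu\cdot a^i\nabla u,\qquad\text{or}\qquad \cB_iu=\nu\cdot a^i\nabla u+b_iu,
\]
with $b_i>0$ periodic and H\"older continuous. Put $X=C_0(\oOmega,\Real^n)$ in the Dirichlet case and $X=C(\oOmega,\Real^n)$ otherwise. Let $\bX$ and $\bP$ be the spaces of continuous periodic functions with values in $X$ and $\Real^n$, respectively, with the maximum norm.

For $\chi$ in a metric space $\mathcal X$, let $\cV_\chi$ and $\cF_\chi$ be periodic, H\"older continuous $n\times n$ matrix functions on $\oOmega\times\Real$. A tilde on a matrix function denotes its average over $\Omega$. Set
\[
\cD=\partial_t-\kp\cL+\cV_\chi,\qquad \cP_\mu=\cD-\mu^{-1}\cF_\chi\quad(\mu>0).
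\]
Let $\Phi_{\kp,\chi}$ be the evolution family on $X$ of $\cD v=0$, $\cB v=0$. Let $\Gamma_{x,\chi}$ and $\tilde\Gamma_\chi$ be those on $\Real^n$ of $v'=-\cV_\chi(x,t)v$ and $v'=-\tilde\cV_\chi(t)v$. Writing $\omega$ for the exponential growth bound, we assume for all $\chi$, $\kp$ and $(x,t)\in\oOmega\times\Real$ that
\begin{itemize}
\item[(F)] $\cF_\chi(x,t)$ has nonnegative entries;
\item[(V)] $-\cV_\chi(x,t)$ is cooperative, and $\omega(\Gamma_{x,\chi})$, $\omega(\tilde\Gamma_\chi)$, $\omega(\Phi_{\kp,\chi})$ are negative.
\end{itemize}
The three families consist of positive operators. The basic reproduction ratio $\R(\kp,\chi)$ is the spectral radius of the positive operator
\[
[\bQ h](t)=\int_{-\infty}^t\Phi_{\kp,\chi}(t,\tau)\cF_\chi(\cdot,\tau)h(\tau)\D\tau,\qquad h\in\bX.
\]
The local ratio $R_0(x,\chi)$ and the averaged ratio $\tilde R_0(\chi)$ are defined in the same way on $\bP$, from the pairs $(\Gamma_{x,\chi},\cF_\chi(x,\cdot))$ and $(\tilde\Gamma_\chi,\tilde\cF_\chi)$.

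By standard linear theory (see, e.g., \cite{He,LSU}), for $\phi\in X$ and $f\in\bX$ the continuous function
\begin{equation}\label{duhamel}
v(t)=\Phi_{\kp,\chi}(t,s)\phi+\int_s^t\Phi_{\kp,\chi}(t,\tau)f(\tau)\D\tau,\qquad t\ge s,
\end{equation}
is the weak (finite energy) solution of $\cD v=f$, $\cB v=0$, $v(s)=\phi$. We need the comparison principle in the following form.

\begin{lemma}\label{lem:comp}
Let $v$ be given by \eqref{duhamel}, and let $u\in C^{2,1}(\oOmega\times[s,\infty),\Real^n)$ satisfy $u(s)\le\phi$. Assume that, for each $i$, $(\cD u)_i\le f_i$ at the interior points and $\cB_iu_i\le0$ at the boundary points where $u_i>v_i$. Then $u\le v$.
\end{lemma}

\begin{proof}
Let $\eta=(u-v)^+$. In the Dirichlet case the assumption forces $\eta=0$ on $\partial\Omega$. Test the inequalities for $u$ and the equation for $v$ with $\eta$, and subtract. The diffusion and boundary terms have a favorable sign. Since $-\cV_\chi$ is cooperative, for almost every $t>s$ we get
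\[
\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega|\eta|^2\le-\int_\Omega\eta\cdot\cV_\chi(u-v)\le-\int_\Omega\eta\cdot\cV_\chi\eta\le C\int_\Omega|\eta|^2.
\]
As $\eta(s)=0$, Gronwall's inequality gives $\eta=0$.
\end{proof}

A \emph{test function} is a periodic function in $C^{2,1}(\oOmega\times\Real,\Real^n)$. We write $W\not\ge0$ if some component of $W$ takes a negative value.

\begin{lemma}\label{lem:sign}
Let $\mu>0$, and let $W$ be a test function with $\cB W\ge0$.
\begin{itemize}
\item[\rm(i)] If $W\gg0$ and $\cP_\mu W\ge0$, then $\R(\kp,\chi)\le\mu$.
\item[\rm(ii)] If $W\not\ge0$ and, for each $i$, $(\cP_\mu W)_i\ge0$ wherever $W_i<0$, then $\R(\kp,\chi)\ge\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h\in\bX$ satisfy $h\ge-W$, and put $u=-W$ and $f=\mu^{-1}\cF_\chi h$. By (F), $(\cD u)_i\le f_i$ wherever $(\cP_\mu W)_i\ge0$.

(i) Apply Lemma \ref{lem:comp} with $\phi=0$ and let $s\to-\infty$. This gives $\mu^{-1}\bQ h\ge-W$. Applying this to $\pm h$, we see that $\mu^{-1}\bQ$ maps $\{h\in\bX:-W\le h\le W\}$ into itself. That set is a bounded neighborhood of $0$, so the powers of $\mu^{-1}\bQ$ are bounded and $\R\le\mu$.

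(ii) Take $h=(-W)^+\neq0$ and $\phi=h(s)$. Note that $h\in\bX$ also in the Dirichlet case, because $\cB W\ge0$. Now $v\ge0$, so $u_i>v_i$ implies $W_i<0$. Hence Lemma \ref{lem:comp} gives $u\le v$, and so $h\le v$. Letting $s\to-\infty$ and using $\omega(\Phi_{\kp,\chi})<0$, we obtain $\bQ h\ge\mu h$. Thus $\|\bQ^k\|\ge\mu^k$ for all $k$, and $\R\ge\mu$.
\end{proof}

For the ODE systems, supersolutions of the required sign are found by solving a linear equation.

\begin{lemma}\label{lem:ode}
Let $(V,F,R)$ be $(\cV_\chi(x,\cdot),\cF_\chi(x,\cdot),R_0(x,\chi))$ or $(\tilde\cV_\chi,\tilde\cF_\chi,\tilde R_0(\chi))$. For periodic $w\in C^1(\Real,\Real^n)$, put $P_\mu w=w'+Vw-\mu^{-1}Fw$.
\begin{itemize}
\item[\rm(i)] If $w\gg0$ and $P_\mu w\ge0$, then $R\le\mu$.
\item[\rm(ii)] For every $\mu>R$, the equation $P_\mu w=\one$ has a solution $w\gg0$.
\item[\rm(iii)] For all but countably many $\mu\in(0,R)$, it has a solution $w\not\ge0$.
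\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the evolution family of $w'=-Vw$. For $f\in\bP$, the unique periodic solution of $w'+Vw=f$ is $[Gf](t)=\int_{-\infty}^t\Gamma(t,\tau)f(\tau)\D\tau$. The operator $G$ is positive, and compact by the Arzel\`a--Ascoli theorem. Moreover $G\one\gg0$, since $\Gamma(t,t)=I$. By definition, $R$ is the spectral radius of $Q=GF$.

In (i), applying $G$ gives $Qw\le\mu w$, so the powers of $\mu^{-1}Q$ are bounded and $R\le\mu$. Next, $P_\mu w=\one$ is equivalent to
\[
w=G\one+\mu^{-1}Qw,
\]
which is solvable whenever $\mu$ is outside the countable spectrum of $Q$. If $\mu>R$, the Neumann series gives $w\ge G\one\gg0$. If $\mu<R$, then $w\ge0$ is impossible, for it would give $w\ge G\one\gg0$ and contradict (i).
\end{proof}

\section{Auxiliary functions}

In this section, we construct the functions that adapt an ODE supersolution to $\cL$ and $\cB$. None of them depends on $\kp$. The first three are explicit.

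\begin{lemma}\label{lem:aux}
The following statements hold.
\begin{itemize}
\item[\rm(i)] For every test function $w\gg0$ there is a positive $\varphi\in C^2(\oOmega)$ with $\cB(\varphi w)\ge0$.
\item[\rm(ii)] For every open ball $B$ with $\overline B\subset\Omega$ there are $C>0$ and $\psi\in C^2(\oOmega)$, positive in $B$ and zero elsewhere, with $\cL_i\psi\ge-C\psi$ for all $i$.
\item[\rm(iii)] In the Dirichlet and Robin cases there are $c>0$ and a positive $\zeta\in C^2(\oOmega)$ with $-\cL_i\zeta\ge c$ and $\cB_i\zeta\ge0$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In the Dirichlet case take $\varphi=1$. Otherwise take $\varphi=e^{K\rho}$, where $\rho$ is smooth on $\oOmega$ and $\nabla\rho=\nu$ on $\partial\Omega$. For large $K$,
\[
\cB_i(\varphi w_i)=\varphi\,\big(\cB_iw_i+K(\nu\cdot a^i\nu)w_i\big)\ge0.
\]

(ii) Write $B=\{q>0\}$ with $q=r^2-|x-x_0|^2$, and take $\psi=(q^+)^3$. In $B$,
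\[
\cL_i\psi=3q\,\big(2\nabla q\cdot a^i\nabla q+q\cL_iq\big).
\]
This is nonnegative near $\partial B$, uniformly in $t$. On the rest of $B$, $\cL_i\psi/\psi$ is bounded.

(iii) We have $\cL_ie^{Kx_1}=(K^2a^i_{11}+K\sum_p\partial_{x_p}a^i_{p1})e^{Kx_1}$. Fix $K$ so large that this has a positive lower bound $c$. Then $\zeta=A-e^{Kx_1}$ works for a large constant $A$, because $\min b_i>0$ in the Robin case.
\end{proof}

The fourth function is a corrector. We use the classical solvability of the Neumann problem: if $a\in C^{1,\alpha}(\oOmega)$ is symmetric and positive definite, $f$ is H\"older continuous on $\oOmega$, and the constant $\sigma$ satisfies $\int_\Omega f+\sigma|\partial\Omega|=0$, then
\[
-\nabla\cdot(a\nabla z)=f\ \text{ in }\Omega,\qquad \nu\cdot a\nabla z=\sigma\ \text{ on }\partial\Omega
\]
has a solution $z\in C^2(\oOmega)$. This is the Fredholm alternative of \cite[Section 6.7]{GT}, the kernel being the constants.

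\begin{lemma}\label{lem:corr}
Let $\cB$ be of Neumann type. Let $g:\oOmega\times\Real\to\Real^n$ be periodic and H\"older continuous, with $\int_\Omega g(x,t)\D x=0$ for all $t$. Then there is a test function $z$ such that
\begin{equation}\label{corr}
-\cL z\ge g-\tfrac12\one,\qquad \cB z\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Freeze the coefficients at a time $s$, and choose $z_s\in C^2(\oOmega,\Real^n)$ with
\[
-\cL(s)z_s=g(\cdot,s)-\tfrac14\one,\qquad \cB(s)z_s=\frac{|\Omega|}{4|\partial\Omega|}\one.
\]
At time $s$ both inequalities in \eqref{corr} are strict for $z_s$. By uniform continuity, $z_s$ satisfies them for all $t$ in an open interval around $s$. Cover $\Real/T\mathbb Z$ by finitely many such intervals, centered at points $s_k$, and take a subordinate smooth partition of unity $\{\theta_k(t)\}$. Since $\cL$ and $\cB$ contain no time derivative, $z=\sum_k\theta_k(t)z_{s_k}(x)$ satisfies \eqref{corr}.
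\end{proof}

\section{The basic reproduction ratio}

We can now prove the main theorem, which is \cite[Theorem 4.1]{ZZ}.

\begin{theorem}\label{thm:main}
Let {\rm(F)} and {\rm(V)} hold, and suppose that $\cV_\chi\to\cV_{\chi_0}$ and $\cF_\chi\to\cF_{\chi_0}$ uniformly as $\chi\to\chi_0\in\mathcal X$.
\begin{itemize}
\item[\rm(i)] For each of the three boundary conditions,
\[
\lim_{\max_i\kappa_i\to0,\ \chi\to\chi_0}\R(\kp,\chi)=\max_{x\in\oOmega}R_0(x,\chi_0).
\]
\item[\rm(ii)] For the Dirichlet and Robin conditions,
\[
\lim_{\min_i\kappa_i\to\infty,\ \chi\to\chi_0}\R(\kp,\chi)=0.
\]
\item[\rm(iii)] For the Neumann condition,
\[
\lim_{\min_i\kappa_i\to\infty,\ \chi\to\chi_0}\R(\kp,\chi)=\tilde R_0(\chi_0).
\]
\end{itemize}
\end{theorem}

\begin{proof}
For fixed $\mu>0$ put $\cM=\mu^{-1}\cF_{\chi_0}-\cV_{\chi_0}$. We write $o(1)$ for terms that tend to zero, uniformly in $(x,t)$, in the limit under consideration. Thus
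\[
\cP_\mu W=\partial_tW-\kp\cL W-(\cM+o(1))W.
\]

(i) Let $y\in\oOmega$. Whenever Lemma \ref{lem:ode} provides a periodic solution $w_y$ of $w'-\cM(y,t)w=\one$, there is a relatively open neighborhood $U_y$ of $y$ in $\oOmega$ such that
\begin{equation}\label{local}
w_y'(t)-\cM(x,t)w_y(t)\ge\tfrac12\one,\qquad x\in U_y,\ t\in\Real.
\end{equation}
If $\mu>R_0(y,\chi_0)$, then $w_y\gg0$, and Lemma \ref{lem:ode}(i) gives $R_0(\cdot,\chi_0)\le\mu$ on $U_y$. Hence $R_0(\cdot,\chi_0)$ is upper semicontinuous and attains its maximum $R^*$.

{\it Step 1. The upper bound.} Let $\mu>R^*$. Cover $\oOmega$ by finitely many sets $U_{y_k}$, take a subordinate smooth partition of unity $\{\theta_k(x)\}$, and put $w=\sum_k\theta_k(x)w_{y_k}(t)\gg0$. Let $W=\varphi w$, with $\varphi$ from Lemma \ref{lem:aux}(i). Then $W\gg0$ and $\cB W\ge0$. Since $W$ does not depend on $(\kp,\chi)$, \eqref{local} gives
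\[
\cP_\mu W\ge\tfrac12\varphi\one+o(1).
\]
By Lemma \ref{lem:sign}(i), eventually $\R(\kp,\chi)\le\mu$. Thus $\limsup\R\le R^*$.

{\it Step 2. The lower bound.} We may assume $R^*>0$. Choose $y$ with $R_0(y,\chi_0)=R^*$, and $\mu\in(0,R^*)$ as in Lemma \ref{lem:ode}(iii), so that $w:=w_y\not\ge0$. Take a ball $B$ with $\overline B\subset U_y\cap\Omega$, and let $W=\psi w$, with $\psi$ from Lemma \ref{lem:aux}(ii). Then $W\not\ge0$ and $\cB W=0$. Where $W_i<0$ we have $x\in B$ and $w_i(t)<0$, so that
\[
(\cP_\mu W)_i\ge\big(\tfrac12+o(1)\big)\psi+\kappa_i|w_i|\,\cL_i\psi\ge\big(\tfrac12+o(1)-C\kappa_i|w_i|\big)\psi.
\]
By Lemma \ref{lem:sign}(ii), eventually $\R(\kp,\chi)\ge\mu$. As $\mu$ can be arbitrarily close to $R^*$, we get $\liminf\R\ge R^*$.

(ii) Let $\mu>0$ be arbitrary, and let $W=\zeta\one$, with $\zeta$ from Lemma \ref{lem:aux}(iii). Then
\[
\cP_\mu W\ge c\,(\min_i\kappa_i)\one-(\cM+o(1))W,
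\]
which is eventually positive. Lemma \ref{lem:sign}(i) gives $\limsup\R\le\mu$.

(iii) Let $\mu$ and $w$ be as in Lemma \ref{lem:ode}(ii) or (iii) for the averaged system, so that $w'-\tilde\cM w=\one$. The function $g=(\cM-\tilde\cM)w$ has zero spatial mean. With $z$ from Lemma \ref{lem:corr}, put
\[
W=w+\kp^{-1}z.
\]
Then $\cB W\ge0$, $W=w+o(1)$ and $\partial_tW=w'+o(1)$. Since $\kp\cL W=\cL z$,
\[
\cP_\mu W=w'-\cL z-\cM w+o(1)=\one-g-\cL z+o(1)\ge\tfrac12\one+o(1).
\]
If $\mu>\tilde R_0(\chi_0)$, then eventually $W\gg0$, and Lemma \ref{lem:sign}(i) gives $\R\le\mu$. If $\mu<\tilde R_0(\chi_0)$, then eventually $W\not\ge0$, and Lemma \ref{lem:sign}(ii) gives $\R\ge\mu$. Let $\mu$ approach $\tilde R_0(\chi_0)$ from both sides; when $\tilde R_0(\chi_0)=0$, the upper bound suffices.
\end{proof}

\section{An application}

In this section, we recover the eigenvalue limits of \cite{BH} and \cite[Section 3]{ZZ} from Theorem \ref{thm:main}. Let $\cM(x,t)$ be any periodic, H\"older continuous, cooperative matrix function. Let $\lambda_\kp$, $\lambda(x)$ and $\tilde\lambda$ be the principal eigenvalues, that is, the negatives of the growth bounds, of the systems
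\[
\partial_tv=\kp\cL v+\cM v,\ \ \cB v=0;\qquad v'=\cM(x,t)v;\qquad v'=\tilde\cM(t)v.
\]

\begin{corollary}
As $\max_i\kappa_i\to0$, $\lambda_\kp\to\min_{x\in\oOmega}\lambda(x)$. As $\min_i\kappa_i\to\infty$, $\lambda_\kp\to+\infty$ in the Dirichlet and Robin cases, and $\lambda_\kp\to\tilde\lambda$ in the Neumann case.
\end{corollary}

\begin{proof}
Take $\cF=I$ and $\cV=cI-\cM$, with $c$ so large that $\cV\one\ge\one$. Comparison with $\pm e^{-(t-s)}\one$ shows that (V) holds. By Thieme's threshold theorem \cite[Section 5]{Th}, $\R-\mu$ has the sign of the growth bound of $\cP_\mu v=0$, $\cB v=0$, which here equals $\mu^{-1}-c-\lambda_\kp$. Hence $\R=(c+\lambda_\kp)^{-1}$. Likewise $R_0(x)=(c+\lambda(x))^{-1}$ and $\tilde R_0=(c+\tilde\lambda)^{-1}$. The limits now follow from Theorem \ref{thm:main}.
\end{proof}

\end{document}
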